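\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\E{{\mathscr{E}}}
\def\F{{\mathscr{F}}}
\def\G{{\mathscr{G}}}
\def\HH{{\mathscr{H}}}
\def\K{{\mathscr{K}}}
\def\OO{{\mathscr{O}}}
\def\e{{\varepsilon}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem{conj}[them]{Conjecture}
\newtheorem{exa}[them]{Example}
\newtheorem{rem}[them]{Remark}

\begin{document}

\title[Tangent bundles with semipositive metrics of finite volume]{Fano manifolds whose tangent bundles carry semipositive singular metrics of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Fano manifold is rational homogeneous if its tangent bundle carries a semipositively curved singular Hermitian metric of finite volume. This follows from a criterion which contains the case of nef tangent bundles and whose integrability exponent is optimal.
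\end{abstract}

\maketitle

\section{Introduction}

Positivity of the tangent bundle tends to force a projective manifold to be homogeneous. By S. Mori \cite{Mori}, ampleness leaves only projective spaces. The study of nef tangent bundles was begun by F. Campana and T. Peternell \cite{CP}, and J. P. Demailly, T. Peternell and M. Schneider \cite{DPS} reduced it to Fano manifolds. There the expected answer was the following.

\begin{conj}[\cite{CP}]\label{CPC}
If $X$ is a Fano manifold and $T_X$ is nef, then $X$ is rational homogeneous.
\end{conj}

After the case $\dim X\le 4$ \cite{CP,CP2,Mok,Hwang}, K. Watanabe \cite{W} proved this for $5$-folds of Picard number $\rho_X>1$. A. Kanemitsu \cite{K1,K2} then treated the range $\rho_X>\dim X-5$, and dimension six is the subject of \cite{OA}. In a recent preprint, T. Jiang and J. Li \cite{JL} prove the conjecture in all dimensions. In fact they show that a rationally connected manifold is homogeneous as soon as all of its rational curves are free.

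Our purpose is to weaken the nefness assumption. Nefness means that $T_X$ has {\it smooth} metrics of almost semipositive curvature, and we allow the metrics to be {\it singular}. Manifolds whose tangent bundles are semipositive in a singular sense were studied by G. Hosono, M. Iwai and S. Matsumura \cite{HIM} (see also \cite{MZ}). They include all almost homogeneous manifolds, so homogeneity requires a bound on the singularities. We determine the optimal integrability bound.

Let $X$ be a projective manifold of dimension $n$, and let $\omega$ be a K\"ahler form in the class of an ample divisor $A$. As in \cite{Kob,De1}, we describe metrics by functions on the total space $T^{\ast}X$ of the cotangent bundle. A {\it singular Finsler metric on $T_X$ of curvature $\ge-\e\omega$} is a function $u:T^{\ast}X\to[0,\infty)$, not identically zero, such that $u(\lambda\xi)=|\lambda|u(\xi)$ and $\log u+\e\psi$ is plurisubharmonic for every local potential $\psi$ of $\omega$. We call $u$ {\it quasi-convex} if there is a constant $C$ with
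\[
u(\xi+\eta)\le u(\xi)+C\,u(\eta)\qquad(x\in X,\ \xi,\eta\in T^{\ast}_xX).
\]
The {\it volume density} of $u$ is
\[
V_u(x):=\frac{{\rm vol}\,\{\xi\in T_x^{\ast}X\mid u(\xi)<1\}}{{\rm vol}\,\{\xi\in T_x^{\ast}X\mid |\xi|_{\omega}<1\}}\in(0,\infty].
\]
Smooth Finsler metrics are quasi-convex and have bounded density. The dual norm of a singular Hermitian metric $h$ on $T_X$ is also quasi-convex, and its density is $\det_{\omega}h$.

\begin{them}\label{MT}
Let $X$ be a Fano manifold, or more generally a rationally connected projective manifold. Suppose that there is a number $p>1$ such that, for every $\e>0$, the bundle $T_X$ carries a quasi-convex singular Finsler metric of curvature $\ge-\e\omega$ whose volume density lies in $L^p(X)$. Then $X$ is a rational homogeneous manifold.
\end{them}

Neither the $L^p$ norms nor the constants $C$ have to be uniform in $\e$. A nef tangent bundle satisfies the assumption for every $p$ (Lemma~\ref{nef}), so the theorem contains the main theorem of \cite{W} and Conjecture~\ref{CPC}. For a single metric, it takes the following form.

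\begin{cor}\label{FV}
A rationally connected projective manifold $X$ is rational homogeneous if and only if $T_X$ carries a semipositively curved singular Hermitian metric $h$ of finite volume, that is, with $\int_X(\det_{\omega}h)\,\omega^n<\infty$.
\end{cor}

An algebraic version is given in Corollary~\ref{alg}. Without quasi-convexity, a stronger integrability condition is needed.

\begin{them}\label{MT2}
Let $X$ be a projective manifold of dimension $n$. Suppose that there is a number $s>2n$ such that, for every $\e>0$, the bundle $T_X$ carries a singular Finsler metric $u$ of curvature $\ge-\e\omega$ with $u^{-2s}$ locally integrable outside the zero section. Then $T_X$ is nef. In particular, $X$ is rational homogeneous if it is rationally connected.
\end{them}

Both theorems are optimal for every $n\ge2$, already among Fano manifolds of Picard number two. Theorem~\ref{MT} fails for $p=1$ and fails without quasi-convexity, and Theorem~\ref{MT2} fails for $s=2n$ (Example~\ref{ex}).

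The new content of Theorem~\ref{MT} is that its assumption forces every rational curve to be free. This is independent of \cite{JL}, which we use only to pass from freeness to homogeneity. Here is the idea. Global vector fields are tangent to the locus of non-free curves, so a metric built from them has logarithmic poles there, and hence infinite volume. We show that any quasi-convex metric behaves in the same way, although no vector field is available. We place a non-free curve in a smooth finite-dimensional family of large holomorphic discs, and estimate the metric on each disc by the three circles theorem. A blow-up of a fiber power of a critical locus in this family then converts the estimate into a bound for all logarithmic forms along a divisor. The finite-dimensional reduction is modeled on Kuranishi's method. The use of critical loci and normalized blow-ups is borrowed from singularity theory \cite{Te,Lo}.

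Section~2 collects the results that we quote. In Section~3 we study metrics near a non-free rational curve, and in Section~4 we deduce Theorem~\ref{MT} and its corollaries. The last section contains the proof of Theorem~\ref{MT2} and the examples.

Everything is defined over $\CC$, and projective bundles parametrize quotients. We put $dd^c=\frac{i}{\pi}\partial\bar{\partial}$. The letters $C$ and $c$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Known results on rational curves and singular metrics}

A {\it rational curve} on $X$ is a nonconstant morphism $f:\PP^1\to X$. It is {\it free} if $f^{\ast}T_X$ is nef, or equivalently if $H^1(\PP^1,f^{\ast}T_X(-1))=0$. Recall that Fano manifolds are rationally connected \cite[V.2]{Ko}.

\begin{them}[{\cite[Theorem~37.1]{JL}}]\label{JL}
A rationally connected projective manifold on which every rational curve is free is rational homogeneous.
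\end{them}

\begin{pro}[{\cite[II.3.11]{Ko}}]\label{gen}
On a projective manifold, all non-free rational curves lie in a countable union of proper subvarieties.
\end{pro}

A singular Hermitian metric $h$ on $T_X$, with $0<\det h<\infty$ almost everywhere, is {\it semipositively curved} if the logarithm of its dual norm is plurisubharmonic on $T^{\ast}X$ (see \cite{BP,Ra}).

\begin{pro}\label{open}
If $h$ is semipositively curved and $\det_{\omega}h\in L^1(X)$, then $\det_{\omega}h\in L^p(X)$ for some $p>1$.
\end{pro}

\begin{proof}
In a local holomorphic frame, $\varphi=-\log\det h$ is plurisubharmonic \cite{Ra}. By the openness theorem \cite{Be,GZ}, if $e^{-\varphi}$ is integrable near a point, then so is $e^{-p\varphi}$ for some $p>1$. We conclude by compactness of $X$.
\end{proof}

\begin{lem}\label{el}
Let $u$ be a singular Finsler metric of curvature $\ge-\e\omega$.
\begin{enumerate}
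\item We have $u(\xi)\le C|\xi|_{\omega}$. If $u$ is quasi-convex, then $|u(\xi)-u(\eta)|\le C|\xi-\eta|_{\omega}$ for $\xi,\eta$ in the same fiber.
\item Let $f$ be a holomorphic map from a domain in $\CC$ to $X$, and let $\chi$ be a smooth function with $dd^c\chi\ge f^{\ast}\omega$. Then $e^{\e\chi}u(\sigma)$ is subharmonic for every holomorphic section $\sigma$ of $f^{\ast}\Omega_X$.
\item $V_u(x)$ is the average of $u^{-2n}$ over the unit sphere of $T_x^{\ast}X$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $u$ is upper semicontinuous, hence bounded on the unit sphere bundle. This gives (i). For (ii), write $\log u(\sigma)+\e\chi$ as the sum of $\log u(\sigma)+\e\psi\circ f$ and $\e(\chi-\psi\circ f)$. For (iii), use polar coordinates.
\end{proof}

\begin{lem}\label{nef}
Let $\F$ be a nef vector bundle on a projective manifold, and let $\omega_H$ be a K\"ahler form in the class of an ample $\QQ$-divisor $H$. For every $\e>0$, the bundle $\F$ carries a Finsler metric of curvature $\ge-\e\omega_H$ which is smooth and positive outside the zero section. Such a metric is quasi-convex and comparable to a smooth Hermitian norm.
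\end{lem}

\begin{proof}
Let $\pi:\PP(\F)\to Y$ be the projection to the base. The class $\OO(1)+\e\pi^{\ast}H$ is ample, so $\OO(1)$ has a smooth metric of curvature $\ge-\e\pi^{\ast}\omega_H$. The dual norm on $\OO(-1)$ is the required function on $\F^{\ast}$. By compactness and homogeneity, it is comparable to a Hermitian norm and uniformly Lipschitz on the fibers. Hence it is quasi-convex.
\end{proof}

\section{Singular metrics near a non-free rational curve}

Throughout this section, $X$ is a projective manifold of dimension $n$ with a non-free rational curve $l:\PP^1\to X$. Our goal is Proposition~\ref{log}.

\subsection{A family of large discs}
Choose coordinates centered at $l(\infty)$ and defined on a neighborhood of the closure of the unit ball $U\subset\CC^n$. After rescaling the coordinate $z$ of $\PP^1$, we may assume that $l(z)\in U$ and $|l(z)|<1/4$ for $|z|\ge1/2$. Let $\Delta=\{|z|\le1\}$.

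The maps $f:\Delta\to X$ of H\"older class $C^{1/2}$ which are holomorphic in the interior form a complex Banach manifold. Its tangent space at $f$ consists of the holomorphic sections of $f^{\ast}T_X$ of the same class \cite[Theorem~1.1]{Fo}. For $f$ near $l|_{\Delta}$, the boundary values lie in $U$ and have a Fourier expansion
\begin{equation}\label{four}
f(z)=\sum_j c_j(f)z^j,\qquad c_j(f)\in\CC^n.
\end{equation}
Fix $N\ge1$ with $H^1(l^{\ast}T_X(N-1))=0$. Let $\K$ be a small neighborhood of $l$ in the set of those $f$ for which $c_j(f)=0$ for all $j>N$. On $\K$ we put
\[
{\rm ev}(f)=f(0),\qquad\kappa=(c_1,\dots,c_N):\K\to\CC^{nN},\qquad\rho(f)=\max_{1\le j\le N}|c_j(f)|^{1/j}.
\]
We may assume that $\rho(f)\le1/32$ and that $|\sum_{j\le0}c_j(f)z^j|<1/2$ for $|z|\ge1$.

Let $\rho>0$ satisfy $\rho(f)\le\rho\le1/32$, and put $R=1/(8\rho)\ge4$. Then $\sum_{j\ge1}|c_j(f)|R^j\le1/7$. Therefore the series (\ref{four}) extends $f$ to a holomorphic map from a neighborhood of $\{|z|\le R\}$ to $X$, with values in $U$ for $|z|\ge1$.

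Define a vector bundle $\E_f$ on $\PP^1$ by gluing $f^{\ast}T_X$ on $\{|z|<4\}$ to the trivial bundle on $\{1<|z|\le\infty\}$, using the coordinates of $U$. Over $\{|z|\le R\}$ it coincides with $f^{\ast}T_X$. The points of $\HH:=\kappa^{-1}(0)$ extend to rational curves, and for them $\E_f=f^{\ast}T_X$ on all of $\PP^1$.

\begin{lem}\label{K}
After shrinking $\K$, the following holds.
\begin{enumerate}
\item $\K$ is a finite-dimensional complex manifold with $T_f\K=H^0(\E_f(N\infty))$. For $s$ in this space, $dc_j(s)$ is the coefficient of $z^j$ in the expansion of $s$ at $\infty$.
\item $H^1(\E_f(N-1))=0$ for all $f\in\K$, and ${\rm ev}$ is a submersion.
\item A curve $f\in\HH$ is free if and only if $({\rm ev},\kappa)$ is a submersion at $f$.
\end{enumerate}
\end{lem}

\begin{proof}
The projection $\Pi$ onto the frequencies $j>N$ is bounded on $C^{1/2}(\partial\Delta,\CC^n)$, and $\K$ is defined by $\Pi(f|_{\partial\Delta})=0$. An element $\tau$ of the image of $\Pi$ extends holomorphically to the disc, so it defines a section of $l^{\ast}T_X$ on $\{1/2<|z|<1\}$. Since $H^1(l^{\ast}T_X(N\infty))=0$, we can write $\tau=s-s'$, where $s$ and $s'$ are sections of $l^{\ast}T_X(N\infty)$ on $\{|z|<1\}$ and on $\{|z|>1/2\}$, respectively. Then $s=\tau+s'$ is H\"older up to $\partial\Delta$ and $\Pi s=\tau$.

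Thus the linearized equation is surjective at $l$. Its kernel at $f$ is the finite-dimensional space $H^0(\E_f(N\infty))$, so (i) follows from the implicit function theorem.

The bundles $\E_f$ form a holomorphic family over $\K$, and (ii) follows by semicontinuity. Finally, the differential of $({\rm ev},\kappa)$ is the natural map
\[
H^0(\E_f(N\infty))\longrightarrow\E_f|_0\oplus\bigl(\E_f(N\infty)/\E_f\bigr).
\]
Its cokernel is $H^1(\E_f(-1))$, which proves (iii).
\end{proof}

Choose $N'\ge0$ so large that $(c_j)_{-N'\le j\le N}$ is an immersion at $l$ and $H^1(\E_l^{\ast}(N'))=0$. We shrink $\K$ so that these two properties, and those of Lemma~\ref{K}, hold on a neighborhood of its closure, which we take to be compact.

\begin{pro}\label{key}
There is a number $a>0$ with the following property. Let $\e>0$, and let $u$ be a quasi-convex singular Finsler metric of curvature $\ge-\e\omega$. Then there is a constant $C$ such that
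\[
u(\xi)\le C\rho^{-a\e}\Bigl(\sum_{j=1}^N|\lambda_j|\rho^j+|\beta|\Bigr)
\]
whenever $f\in\K$, $\rho>0$, $\rho(f)\le\rho\le1/32$, and $\xi\in T^{\ast}_{f(0)}X$, $\lambda_j\in\CC^n$, $\beta\in T_f^{\ast}\K$ satisfy
\[
{\rm ev}^{\ast}\xi=\sum_{j=1}^N\lambda_j\cdot dc_j+\beta\quad\text{in }T_f^{\ast}\K.
\]
\end{pro}

\begin{proof}
Put $R=1/(8\rho)$ and $S=\sum|\lambda_j|\rho^j+|\beta|$. By the choice of $N'$, we can write $\beta=\sum_{j=-N'}^N\beta_j\cdot dc_j$ with $|\beta_j|\le C|\beta|$. Set $\mu_j=\lambda_j+\beta_j$, where $\lambda_j=0$ for $j\le0$.

We first extend $\xi$ along the disc. Consider the principal parts $\xi\,dz/z$ at $0$ and $\sum\mu_jz^{-j}dz/z$ at $\infty$ for the bundle $\E_f^{\ast}\otimes K_{\PP^1}(-N\infty)$. When they are paired with $s\in H^0(\E_f(N\infty))$, the sum of the residues is
\[
\xi(s(0))-\sum_j\mu_j\cdot dc_j(s)=0.
\]
By Serre duality, there is a section $\sigma\in H^0(\E_f^{\ast}(N'\infty))$ with
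\[
\sigma(0)=\xi,\qquad\sigma(z)=\sum_{j=-N'}^N\mu_jz^{-j}+O(z^{-N-1})\quad(z\to\infty).
\]
The spaces $H^0(\E_f^{\ast}(N'\infty))$ form a vector bundle over $\K$. The map $\sigma\mapsto(\mu_j)$ is injective on each fiber, because $H^0(\E_f^{\ast}(-N-1))$ is dual to $H^1(\E_f(N-1))=0$. Hence $|\sigma|\le C\sum|\mu_j|$ on $|z|=2$, uniformly in $f$. By the maximum principle, the remainder above is at most $C|z|^{-N-1}\sum|\mu_j|$ for $|z|\ge2$.

On $\{|z|>1\}$, remove the polynomial part of $\sigma$ and put $\sigma'=\sigma-\sum_{j\le0}\mu_jz^{-j}$. Then
\begin{equation}\label{two}
|\sigma-\sigma'|\le C|\beta|\ \text{ for }2\le|z|\le3,\qquad|\sigma'|\le CS\ \text{ for }|z|=R.
\end{equation}

Next we choose a weight. Let $\psi$ be a potential of $\omega$ near $\overline{U}$. Let $\theta$ be a smooth function on $\CC$ which vanishes near $\Delta$ and equals $1$ for $|z|\ge2$. The derivatives of the maps $f\in\K$ are uniformly bounded on $\{|z|\le2\}$. So there is a number $a_0>0$, independent of $f$, $\rho$, $u$ and $\e$, such that
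\[
\chi(z):=\theta(z)\psi(f(z))+a_0\log(1+|z|^2)
\]
satisfies $dd^c\chi\ge f^{\ast}\omega$ near $\{|z|\le R\}$. For $2\le r\le R$, put
\[
M(r)=\max_{|z|=r}e^{\e\chi}u(\sigma),\qquad M'(r)=\max_{|z|=r}e^{\e\chi}u(\sigma').
\]
By Lemma~\ref{el}~(ii), we have $u(\xi)\le M(2)\le M(3)$, and $M'$ is a convex function of $\log r$. By Lemma~\ref{el}~(i) and (\ref{two}), we have $|M(r)-M'(r)|\le C|\beta|$ for $r=2,3$. Thus $M'(3)-M'(2)\ge-C|\beta|$, and convexity gives
\[
M'(R)\ge M'(2)-C|\beta|\log R.
\]
On the other hand, $M'(R)\le CR^{2a_0\e}S$ by (\ref{two}). Consequently
\[
u(\xi)\le CR^{2a_0\e}S+C|\beta|\log R.
\]
Since $\log R\le R^{\e}/\e$, we can take $a=2a_0+1$.
\end{proof}

\subsection{A critical locus}
From now on we replace $\K$ by open subsets which need not contain $l$. This does not affect Proposition~\ref{key}. A subscript $x\in X$ denotes the fiber of ${\rm ev}$ over $x$.

\begin{lem}\label{crit}
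After replacing $\K$ by an open subset, there are integers $d,q\ge0$ and a holomorphic map $\zeta:\K\to\CC^d$ as follows. Put
\[
G=({\rm ev},\zeta,\kappa):\K\to X\times\CC^d\times\CC^{nN},
\]
and let $\Sigma$ be the analytic set where $dG$ is not surjective.
\begin{enumerate}
\item The fibers of $G|_{\Sigma}$ are discrete.
\item $\Sigma$ has pure dimension $n+q$, and $\dim\Sigma_x\le q$ for all $x$.
\item Outside a nowhere dense analytic subset, $\Sigma$ is smooth, ${\rm ev}|_{\Sigma}$ is a submersion, and $dG(T_f\Sigma)=dG(T_f\K)$.
\item Let $Z=\Sigma\cap\HH$ and $x_0=l(0)$. Then $Z_{x_0}$ contains a nonempty manifold $\Phi$ of dimension $d$, whereas for almost every $x$ the fiber $Z_x$ is empty or has dimension less than $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Phi$ of non-free curves in $\HH_{x_0}$ contains $l$, and it is analytic by Lemma~\ref{K}~(iii). Pass to a neighborhood of a smooth point of $\Phi$, and let $d$ be the dimension there. Choose $\zeta$ so that $\zeta|_{\Phi}$ is an open embedding.

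The set $\HH_{x_0}\setminus\Phi$ is a manifold. By Sard's theorem, there is a point $o\in\Phi$ such that $\zeta(o)$ is a regular value of the restriction of $\zeta$ to this manifold. Then $\Sigma\cap G^{-1}(G(o))=\{o\}$. By semicontinuity of the fiber dimension, (i) holds after shrinking $\K$ around $o$.

If $\dim\K<n+d+nN$, then $\Sigma=\K$, and (ii) and (iii) hold with $q=\dim\K-n$. Otherwise put $q=d+nN-1$. Since $\Sigma$ is a determinantal locus, each of its components has dimension at least $n+q$. The fiber $\Sigma_x$ is the critical locus of $(\zeta,\kappa)$ on the manifold $\K_x$. Its image has measure zero, so $\dim\Sigma_x\le q$ by (i). This proves (ii), and shows that ${\rm ev}$ is generically a submersion on each component of $\Sigma$. By (i), the generic rank of $G|_{\Sigma}$ is $n+q$. The rank of $dG$ at a point of $\Sigma$ is at most $n+q$, so (iii) follows.

Finally, $\Phi\subset Z_{x_0}$ by Lemma~\ref{K}~(iii). For almost every $x$, all members of $\HH_x$ are free by Proposition~\ref{gen}. Then $\HH_x$ is a manifold and $Z_x$ is the critical locus of $\zeta$ on it. Thus $\zeta(Z_x)$ has measure zero in $\CC^d$, and (iv) follows from (i).
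\end{proof}

\subsection{Logarithmic forms}
Let $(t,w_2,w_3,\dots)$ be coordinates on a manifold. For $t\ne0$, we denote by $|\cdot|_{\log}$ the norm on covectors for which $dt/t,dw_2,dw_3,\dots$ are orthonormal.

\begin{pro}\label{log}
There are a number $b>0$, a polydisc $W\subset\CC^n$ centered at $0$, and a holomorphic map $g$ from a neighborhood of $\overline{W}$ to $X$, locally biholomorphic outside $\{t=0\}$, with the following property. If $\e>0$ and $u$ is a quasi-convex singular Finsler metric of curvature $\ge-\e\omega$, then there is a constant $C$ such that
\begin{equation}\label{est}
u(\xi)\le C|t|^{-b\e}\,|g^{\ast}\xi|_{\log}
\end{equation}
for all $w\in W\setminus\{t=0\}$ and all $\xi\in T^{\ast}_{g(w)}X$.
\end{pro}

\begin{proof}
We first construct $W$ without the condition on its dimension.

{\it Step 1. A fiber power.} Put $m=n+1$, and let $Z^{(m)}\subset\Sigma^{(m)}$ be the $m$-fold fiber products of $Z\subset\Sigma$ over $X$. Locally, $\Sigma^{(m)}$ is cut out of $\Sigma^m$ by $(m-1)n$ equations. Hence all of its components have dimension at least $n+mq$. By Lemma~\ref{crit}~(ii), the points with some coordinate in the exceptional set of Lemma~\ref{crit}~(iii) form an analytic subset of smaller dimension. We call the remaining points {\it good}. At a good point, $\Sigma^{(m)}$ is smooth and submersive over $X$.

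Since $\Phi^m\subset Z^{(m)}$, there is an irreducible component $T$ of $Z^{(m)}$ with $\dim T\ge md$. The generic rank of $T\to X$ is less than $n$. Indeed, otherwise $(Z_x)^m$ would be nonempty and of dimension at least $md-n>m(d-1)$ for all $x$ in an open set, contrary to Lemma~\ref{crit}~(iv). Choose an irreducible component $Y$ of $\Sigma^{(m)}$ containing $T$. Then $T\ne Y$, and $T$ is an irreducible component of $Y\cap Z^{(m)}$.

{\it Step 2. A divisor.} Let $a_0,\dots,a_r$ be the functions $(c_{j,\nu}\circ{\rm pr}_i)^{N!/j}$ on $Y$, where $1\le i\le m$, $1\le j\le N$, and $c_{j,1},\dots,c_{j,n}$ are the components of $c_j$. Their common zero set is $Y\cap Z^{(m)}$. Let $W$ be the normalized blow-up of the ideal which they generate, and let $g:W\to X$ be the induced map.

The pull-back of the ideal defines a divisor on $W$. Some component $D$ of this divisor maps into $T$, so $g|_D$ has generic rank less than $n$. The map $W\to Y\times\PP^r$ is finite, and all $\kappa\circ{\rm pr}_i$ vanish on $D$. By Lemma~\ref{crit}~(i), the map
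\[
\bigl(g,\ \zeta\circ{\rm pr}_1,\dots,\zeta\circ{\rm pr}_m,\ [a_0:\dots:a_r]\bigr):D\longrightarrow X\times\CC^{dm}\times\PP^r
\]
has discrete fibers. It is therefore an immersion at a general point of $D$.

Replace $W$ by a small neighborhood of such a point. Then $W$ is smooth, $D=\{t=0\}$, and $W\setminus D$ is identified with an open set of good points of $\Sigma^{(m)}$. After renumbering, all $a_k/a_0$ are holomorphic and $a_0$ is a unit times $t^{\gamma}$, with $\gamma\ge1$. In particular, at $w=(f_1,\dots,f_m)$ we have
\[
\rho:=\max_i\rho(f_i)\asymp|a_0|^{1/N!}\asymp|t|^{\gamma/N!}.
\]
The form $da_0/a_0$ has nonzero residue along $D$, and
\[
d(a_k/a_0)=da_k/a_0-(a_k/a_0)\,da_0/a_0.
\]
Together with the immersion above, this shows that $\Omega_W(\log D)$ is generated by the pull-backs of forms on $X$, the components of the $d(\zeta\circ{\rm pr}_i)$, and the forms $da_k/a_0$. If $a_k=(c_{j,\nu}\circ{\rm pr}_i)^{N!/j}$, then $da_k/a_0$ is the product of $d(c_{j,\nu}\circ{\rm pr}_i)$ and a function of modulus at most $C\rho^{-j}$.

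{\it Step 3. The estimate.} Let $w=(f_1,\dots,f_m)\in W\setminus D$ and $\xi\in T^{\ast}_{g(w)}X$. By Step 2, after shrinking $W$ we can write
\begin{equation}\label{dec}
g^{\ast}\xi=g^{\ast}\xi_0+\sum_{i=1}^m{\rm pr}_i^{\ast}\alpha_i,\qquad\alpha_i=\sum_{j=1}^N\lambda_{ij}\cdot dc_j+\beta_i\cdot d\zeta\in T^{\ast}_{f_i}\K,
\end{equation}
where $|\xi_0|$, $|\lambda_{ij}|\rho^j$ and $|\beta_i|$ are at most $C|g^{\ast}\xi|_{\log}$.

Since $w$ is good, $T_wW$ is the fiber product of the spaces $T_{f_i}\Sigma$ over $T_{g(w)}X$. Evaluate (\ref{dec}) on vectors which are vertical over $X$ and have only an $i$-th component. We find that $\alpha_i={\rm ev}^{\ast}\xi_i$ on $T_{f_i}\Sigma$ for some $\xi_i\in T^{\ast}_{g(w)}X$. As $g$ is a submersion at $w$, it follows that
\[
\xi=\xi_0+\xi_1+\dots+\xi_m.
\]
The covector $\alpha_i-{\rm ev}^{\ast}\xi_i$ is a pull-back by $G$ and vanishes on $T_{f_i}\Sigma$. By Lemma~\ref{crit}~(iii), it vanishes on all of $T_{f_i}\K$. So Proposition~\ref{key} applies and gives $u(\xi_i)\le C\rho^{-a\e}|g^{\ast}\xi|_{\log}$ for $i\ge1$. The same bound holds for $\xi_0$ by Lemma~\ref{el}~(i). Quasi-convexity now yields (\ref{est}) with $b=a\gamma/N!$.

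{\it Step 4. Reduction to dimension $n$.} Let $\G\subset\Omega_W(\log D)$ be the saturation of the image of $g^{\ast}\Omega_X$. Near a general point of $D$, it is a subbundle of rank $n$, and $g|_D$ has constant rank less than $n$. So, after shrinking $W$, there is a nonzero local function $\phi$ on $X$ which vanishes on $g(D)$. Near a general point $w_0\in D$, the function $\phi\circ g$ is a unit times a positive power of $t$. Thus $d\log(\phi\circ g)$ is a section of $\G$ with nonzero residue.

The kernel of the residue on $\G|_{w_0}$ is therefore an $(n-1)$-dimensional subspace of $T^{\ast}_{w_0}D$. Choose an $n$-dimensional submanifold $W'\ni w_0$, transversal to $D$, such that this subspace restricts isomorphically onto $T^{\ast}_{w_0}(W'\cap D)$. Then
\[
\G|_{W'}\longrightarrow\Omega_{W'}(\log(W'\cap D))
\]
is an isomorphism near $w_0$. Hence $g|_{W'}$ is locally biholomorphic outside $D$, and the logarithmic norms of $g^{\ast}\xi$ on $W$ and on $W'$ are comparable. We replace $W$ by a small polydisc around $w_0$ in $W'$.
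\end{proof}

\section{Proof of Theorem~\ref{MT}}

We prove a quantitative statement, valid for every projective manifold.

\begin{them}\label{MT3}
Let $X$ be a projective manifold containing a non-free rational curve. Then there is a number $B>0$ such that, for every $\e>0$ and every quasi-convex singular Finsler metric $u$ of curvature $\ge-\e\omega$,
\[
\int_XV_u^p\,\omega^n=\infty\qquad\text{whenever }p>1\text{ and }p(1-B\e)\ge1.
\]
\end{them}

\begin{proof}
Take $g:W\to X$ and $b$ as in Proposition~\ref{log}, and put $B=nb$. Let $J$ be the Jacobian of $g$. With respect to the norms $|\cdot|_{\omega}$ and $|\cdot|_{\log}$, the determinant of $\xi\mapsto g^{\ast}\xi$ has modulus comparable to $|tJ|$. By (\ref{est}), the set $\{u<1\}$ at $g(w)$ contains the ellipsoid $\{|g^{\ast}\xi|_{\log}<C^{-1}|t|^{b\e}\}$. Therefore
\[
V_u(g(w))\ge c\,|t|^{-2(1-B\e)}|J|^{-2}.
\]
The number of connected components of the fibers of $g|_{\overline{W}}$ is bounded, by the uniform finiteness theorem for subanalytic sets \cite[Theorem~3.14]{BM}. The points of $W\setminus\{t=0\}$ are isolated in their fibers, so $g$ has bounded multiplicity there. Since $J$ is bounded and $p>1$, a change of variables gives
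\[
\int_XV_u^p\,\omega^n\ge c\int_W|t|^{-2p(1-B\e)}|J|^{2-2p}\ge c\int_W|t|^{-2p(1-B\e)}=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
If $X$ contained a non-free rational curve, then Theorem~\ref{MT3} would contradict the assumption for small $\e$. So every rational curve is free, and Theorem~\ref{JL} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{FV}]
If $X$ is homogeneous, then $T_X$ is a quotient of a trivial bundle, and the quotient metric is smooth and semipositively curved. Conversely, given $h$, choose $p$ by Proposition~\ref{open}. The dual norm of $h$ then satisfies the assumption of Theorem~\ref{MT} for all $\e$.
\end{proof}

\begin{rem}\rm
Let $X$ be any projective manifold with a metric $h$ as in Corollary~\ref{FV}. By \cite[Theorem~1.1]{HIM}, it is a fiber bundle with rationally connected fiber $F$ over a finite \'etale quotient of an abelian variety, and $T_F$ is a direct summand of $T_X|_F$. By Proposition~\ref{open} and Theorem~\ref{MT3}, all rational curves on $X$ are free. The same then holds on $F$, so $F$ is rational homogeneous.
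\end{rem}

\begin{cor}\label{alg}
Let $X$ be a rationally connected projective manifold, and let $g:Y\to X$ be a generically finite surjective morphism from a projective manifold. Let $\F\subset g^{\ast}T_X$ be a nef locally free subsheaf of rank $n$, and let $D$ be the divisor of $\det\F\to g^{\ast}\det T_X$. If $(Y,D-K_{Y/X})$ is sub-klt, then $X$ is rational homogeneous.
\end{cor}

\begin{proof}
Write $g^{\ast}A\sim_{\QQ}H+F$ with $H$ ample and $F$ effective. Choose a K\"ahler form $\omega_H\in c_1(H)$, and a smooth metric of curvature $g^{\ast}\omega-\omega_H$ on $F$. Denote by $s_F$ and $s_D$ the canonical sections. Given $\e$, let $v$ be the function on $\F^{\ast}$ provided by Lemma~\ref{nef}. Over the open set where $g$ is finite and \'etale, put
\[
u(\xi)=\sum_{y\in g^{-1}(x)}|s_F(y)|^{\e}\,v(\xi|_{\F_y})\qquad(\xi\in T_x^{\ast}X).
\]
This function is quasi-convex, has curvature $\ge-\e\omega$, and is at most $C|\xi|_{\omega}$. Its upper semicontinuous extension to $T^{\ast}X$ has the same properties. Moreover $V_u\circ g\le C|s_F|^{-2n\e}|s_D|^{-2}$ almost everywhere. If $J$ is the Jacobian of $g$, then
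\[
\int_XV_u^p\,\omega^n\le C\int_Y|s_F|^{-2np\e}|s_D|^{-2p}|J|^2\,\omega_H^n.
\]
The sub-klt condition is open in the coefficients, so the right side is finite when $p-1$ and $\e$ are small. Now apply Theorem~\ref{MT}.
\end{proof}

\section{Case where the metrics are not quasi-convex}

In this case we use the cone theorem on $P=\PP(T_X)$ instead of discs. The Hilbert polynomial argument below is the usual one of adjunction theory \cite{Fu,AW}.

\begin{proof}[Proof of Theorem~\ref{MT2}]
Let $\pi:P\to X$ be the projection and $L$ the tautological class, so that $K_P=-nL$. We may assume that $s$ is rational. Let $\e>0$ be rational. The metric $u$ defines a semipositively curved singular metric on $L+\e\pi^{\ast}A$, whose local weights $\varphi$ satisfy $e^{-2s\varphi}\in L^1_{\rm loc}$.

By Nadel vanishing and Castelnuovo--Mumford regularity, there is a fixed ample divisor $H$ on $P$ such that
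\[
\OO_P(mL+m\e\pi^{\ast}A+H)\otimes\mathscr{J}(m\varphi)
\]
is globally generated whenever $m$ and $m\e$ are positive integers. By Demailly's approximation theorem \cite{De2}, local generators $g_i$ of the multiplier ideal $\mathscr{J}(m\varphi)$ satisfy $\frac1{2m}\log\sum|g_i|^2\ge\varphi-C$. Hence $(P,\mathscr{J}(m\varphi)^{s/m})$ is klt. If $m>s$ and $D$ is the divisor of a general section of the sheaf above, then $(P,\frac smD)$ is klt \cite[Proposition~9.2.26]{La}. We obtain klt boundaries
\[
\Gamma\equiv sL+s\e\pi^{\ast}A+\tfrac smH,
\]
and the ample class $\Gamma-sL$ can be made arbitrarily small.

Suppose that $L$ is not nef. Then $K_P+\Gamma\equiv(s-n)L+(\Gamma-sL)$ is not nef for a suitable $\Gamma$. The cone and contraction theorems \cite[Theorem~3.7]{KM} give the contraction $\phi:P\to P'$ of an extremal ray on which $L$ is negative. Keep this ray fixed, and choose a new $\Gamma$ which is numerically equivalent over $P'$ to $s'L$ with $s'>2n$. For $1\le k\le n$, the class $kL-(K_P+\Gamma)$ is then $\phi$-ample. By Kawamata--Viehweg vanishing, $R^i\phi_{\ast}\OO_P(kL)=0$ for $i>0$.

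Let $j$ be the largest dimension of a fiber of $\phi$, and let $F$ be a $j$-dimensional component of a fiber. Since $R^{j+1}\phi_{\ast}$ vanishes on coherent sheaves, $H^j(F,kL)=0$ for $1\le k\le n$. Let $\widetilde{F}\to F$ be a resolution, and let $M$ be the pull-back of $-L$, which is nef and big. The direct image of $\omega_{\widetilde{F}}$ embeds in the dualizing sheaf of $F$. By duality and vanishing, we get
\[
\chi(K_{\widetilde{F}}+kM)=h^0(K_{\widetilde{F}}+kM)=0\qquad(1\le k\le n).
\]
The left side is a polynomial in $k$ of degree $j$, so $j\ge n$.

On the other hand, $\pi|_F$ is finite, because $L$ is $\pi$-ample and $-L|_F$ is ample. Thus $j=n$, $\pi(F)=X$, and the polynomial equals $\frac{M^n}{n!}\prod_{i=1}^n(k-i)$. Comparing the coefficients of $k^{n-1}$, we find
\[
K_{\widetilde{F}}\cdot M^{n-1}=-(n+1)M^n<0.
\]
So $F$ is uniruled \cite{MM}. Therefore a very general point of $X$ lies on a rational curve along which $T_X$ has the quotient $L$ of negative degree. This contradicts Proposition~\ref{gen}. Hence $T_X$ is nef, and the last assertion follows from Theorem~\ref{JL}.
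\end{proof}

A single manifold shows that the assumptions of both theorems are optimal.

\begin{exa}\label{ex}\rm
Let $n\ge2$, and let $X$ be the blow-up of $\PP^n$ at the origin of an affine chart with coordinates $x_1,\dots,x_n$. This is a Fano manifold with $\rho_X=2$ which is not homogeneous. Near the exceptional divisor $F$, use coordinates with $x=(t,tw_2,\dots,tw_n)$, and write $\xi=\tau\,dt+\eta\cdot dw$. Let $\vartheta=\sum x_i\partial_{x_i}=t\partial_t$ be the Euler field.

{\rm (i)} A basis $v_1,v_2,\dots$ of the vector fields on $\PP^n$ vanishing at the origin lifts to $X$ and generates $T_X(-\log F)$. Hence
\[
u_1=\Bigl(\sum|\xi(v_i)|^2\Bigr)^{1/2}\asymp|t\tau|+|\eta|
\]
is the dual norm of a semipositively curved singular Hermitian metric. Its density is comparable to $|t|^{-2}$, so it lies in $L^p$ for all $p<1$. Thus the exponent in Corollary~\ref{FV} cannot be lowered.

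{\rm (ii)} Fix a smooth metric on $\OO_X(F)$. For $0<\delta<1$, put
\[
u_2=\bigl(u_1^2+|s_F|^{-2\delta}|\xi(\vartheta)|^2\bigr)^{1/2}\asymp|t|^{1-\delta}|\tau|+|\eta|.
\]
Since $\vartheta$ vanishes along $F$, this is a Hermitian metric of curvature $\ge-C\delta\omega$, with $C$ independent of $\delta$. Its density is comparable to $|t|^{2\delta-2}$, which is integrable. Thus Theorem~\ref{MT} fails for $p=1$.

{\rm (iii)} We have $\xi(\vartheta)\xi(\partial_{x_1})=\tau(t\tau-w\cdot\eta)$, and $\xi(\vartheta)\xi(\partial_{x_j})=\tau\eta_j$ for $j\ge2$. These functions are therefore holomorphic on $T^{\ast}X$, and
\[
u_3=u_1+\Bigl(\sum_j|\xi(\vartheta)\xi(\partial_{x_j})|^2\Bigr)^{1/4}
\]
is a singular Finsler metric of curvature $\ge0$. On $\PP(T_X)$ it vanishes only along the submanifold $\{t=0,\ \eta=0\}$ of codimension $n$, near which $u_3/|\tau|\asymp(|t|+|\eta/\tau|)^{1/2}$. So $u_3^{-2s}$ is locally integrable outside the zero section for all $s<2n$.

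By Lemma~\ref{el}~(iii) and Jensen's inequality, $V_{u_3}\in L^p$ for $1\le p<2$. Thus Theorem~\ref{MT} fails without quasi-convexity. Finally, $u_3^{1-\delta}|\xi|_{\omega}^{\delta}$ has curvature $\ge-C\delta\omega$ and satisfies the integrability condition with $s=2n$. Thus Theorem~\ref{MT2} fails for $s=2n$.
\end{exa}

\end{document}
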